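\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\eemmbb}{e^+ e^- \rightarrow \mu^+ \mu^- \bar{b} b}
\newcommand{\dd}{{\rm d}}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\ct}{\!\cdot\!}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\LARGE\bf NON-FACTORIZABLE CORRECTIONS\\ TO THE RECOIL MASS SPECTRUM\\[2mm]
OF $\eemmbb$ TO ALL ORDERS}

\vspace*{1.5cm}
{\bf Abstract}
\end{center}
We extend the factorizable description of Higgsstrahlung by summing, to all
orders in $\alpha$, the photonic interference between production and decay in
the Higgs boson recoil mass spectrum. At leading power, the spectrum is the
factorizable one convoluted with a kernel that we obtain in closed form for any
ratio of the distance from the peak to the $Z$ boson width. The kernel is exactly
the exponential of its one-loop term, because the average over the $Z$ boson
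lifetime inverts the Laplace transform of the multiphoton sum. We also give the
kernel at fixed dimuon mass, the fermion pair term that completes the spectrum
at $\mathcal{O}(\alpha^2)$, and analytic angular averages. For unpolarized beams
near threshold, the averaged second order term exceeds the first order one within
0.5~GeV of the peak.

\section{Introduction}
A future $e^+e^-$ collider will measure the Higgs boson mass in the reaction
\begin{equation}
\label{eeZH}
e^+e^-\rightarrow ZH,
\end{equation}
with an error of 14~MeV projected for the ILC \cite{ILC} and of a few MeV for the
FCC-ee \cite{FCC}. We will consider the channel
\begin{equation}
\label{mmbb}
e^-(p_1)\,e^+(p_2)\rightarrow\mu^-(p_3)\,\mu^+(p_4)\,\bar b\,b,
\end{equation}
in which $m_H$ is read off the peak in the recoil mass,
$m_{\rm rec}^2=(p_1+p_2-p_3-p_4)^2$. Every emitted photon increases $m_{\rm rec}$.
Before beam and detector effects, the shape of the peak is thus set mainly by
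quantum electrodynamics (QED).

Ko{\l}odziej and Westwa\'nski \cite{KW}, following their work with Jegerlehner
\cite{JKW}, described (\ref{mmbb}) by a master formula which combines initial
state radiation with the one-loop factorizable corrections in the double pole
approximation. The non-factorizable corrections, due to photons that connect
production with decay, were left out, and it was noted in \cite{JKW} that mass
distributions would require them. The corrections to (\ref{eeZH}) have since been
calculated at $\mathcal{O}(\alpha\alpha_s)$ \cite{mixed} and
$\mathcal{O}(\alpha^2)$ \cite{NNLO}, and matched at one loop to a QED shower
\cite{FS}. The complete $\mathcal{O}(\alpha)$ corrections to
$e^+e^-\rightarrow\mu^+\mu^-H$ and its recoil mass spectrum were computed
numerically in \cite{GRACE}. To our knowledge, this is the highest order to which
the interference has been evaluated for this spectrum.

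Non-factorizable corrections cancel in inclusive cross sections \cite{FKM}. They
are known at one loop for the invariant mass distributions of resonance pairs
\cite{NF} and for general virtual amplitudes \cite{DS}, and at two loops for
virtual amplitudes with a single resonance \cite{ABGS}. Soft photon
exponentiation \cite{YFS} was extended to a resonance in \cite{GPS} and developed
into coherent exclusive exponentiation \cite{CEEX}, which contains the
interference to all orders and leaves the photon sums to Monte Carlo integration.
For $e^+e^-\rightarrow\mu^+\mu^-$ near the $Z$ peak, Jadach and Yost reduced these
sums to a fourfold convolution \cite{JY}. There the resonance is at rest and only
the photon energies matter. In (\ref{mmbb}), the $Z$ propagator responds to the
photon energy in the $Z$ frame and the recoil mass to that in the Higgs frame.
Moreover, the experimental resolution of a few hundred MeV is below $\Gamma_Z$,
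so the inclusive cancellation does not apply.

In the present work we therefore carry out the photon sums for the recoil mass
analytically. We start from the known soft photon amplitude
\cite{GPS,CEEX,JY}, written in terms of decay times as in the semiclassical
picture of \cite{DKOS}. The new results are the kernels
(\ref{G})--(\ref{Phi}), the pair term (\ref{pairs}) and the angular averages
(\ref{wbar}), (\ref{Gbar}) and (\ref{Gthr}), which are derived in Section 2.

\section{Non-factorizable radiative corrections}
Let $v$ and $u$ be the four-velocities of the on-shell $Z$ and Higgs boson, and
let
\begin{equation}
\omega=\frac{m_{\rm rec}^2-m_H^2}{2m_H},\qquad
\delta=\frac{(p_3+p_4)^2-m_Z^2}{2m_Z}.
\end{equation}
We work at leading power, treating $\omega$, $\delta$ and $\Gamma_Z$ as small
compared with $m_Z$ and $\sqrt s-m_Z-m_H$. Their mutual ratios are arbitrary.
Masses of the external fermions are neglected in the interference terms.

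At fixed production and decay angles, the cross section $\Sigma(\omega)$
integrated over the recoil variable up to $\omega$ obeys the master formula
\begin{equation}
\label{master}
\Sigma(\omega)=\int_0^\omega\dd\omega'\,
\frac{\dd\sigma_{\rm fact}}{\dd\omega'}\,G(\omega-\omega').
\end{equation}
If the dimuon mass is measured or cut on, it is replaced by
\begin{equation}
\label{master2}
\frac{\dd\Sigma(\omega)}{\dd\delta}=\int\dd\delta_Z\int_0^\omega\dd\omega'\,
\frac{\dd\sigma_{\rm fact}}{\dd\delta\,\dd\delta_Z\,\dd\omega'}\,
G(\omega-\omega'|\delta_Z),
\end{equation}
where $\delta_Z$ is the value of $\delta$ before final state radiation. Both
formulae hold to all orders in real and virtual photons. They are written for
$\Gamma_H\rightarrow0$. The Higgs boson width is restored by a Breit--Wigner
convolution in $\omega$, with an error of $\mathcal{O}(\alpha\Gamma_H/\Gamma_Z)$.

The first factor in each integrand is the factorizable signal cross section, in
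which production and decays radiate independently. It contains the electroweak
and QCD corrections of \cite{KW,JKW}, or their higher order counterparts. Near
the peak its photonic part behaves as $\omega^{\beta_0-1}$ \cite{YFS}, with
$\beta_0=(2\alpha/\pi)[\ln(s/m_e^2)+\ln(m_Z^2/m_\mu^2)-2]\simeq0.17$. Throughout,
$\alpha$ is taken in the Thomson limit.

The second factor contains the whole non-factorizable correction. It reads
\begin{equation}
\label{G}
G(\xi)=\exp\left[-{\rm Re}\,\Phi\!\left(\frac{i\Gamma_Z}{\xi}\right)\right]
\end{equation}
in (\ref{master}) and, with $\kappa=\delta_Z+i\Gamma_Z/2$,
\begin{equation}
\label{G2}
G(\xi|\delta_Z)=\frac{\dd}{\dd\xi}\int_0^\xi\dd\xi'\,a(\xi')\,a^*(\xi-\xi'),
\qquad a(\xi)=\exp\left[-\frac12\Phi\!\left(\frac{\kappa}{\xi}\right)\right]
\end{equation}
in (\ref{master2}). The same function $\Phi$ enters both kernels:
\begin{align}
\label{Phi}
\Phi(z)&=\frac{\alpha}{\pi}\sum_{i=1,2}\,\sum_{j=3,4}\eta_i\eta_j
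\left[F_{ij}(z)-F_{ij}(0)\right],\\
F_{ij}(z)&=\tfrac12L_{ij}^2+\Li\left(1-(1+ze^Y)(1+ze^{-Y})\,e^{-L_{ij}}\right),
\nonumber\\
L_{ij}&=\ln\frac{2\,(v\ct p_i)(v\ct p_j)}{p_i\ct p_j}+\ln(1+zf_i)+\ln(1+zf_j).
\nonumber
\end{align}
Here $\eta_1=\eta_4=1$, $\eta_2=\eta_3=-1$, $f_i=u\ct p_i/v\ct p_i$ and
$\cosh Y=u\ct v$ with $Y\ge0$. All functions are on their principal branches. We
now derive these formulae.

\medskip
\noindent{\em The soft photon amplitude.}
Soft photons couple to the leptons through the currents
\begin{equation}
J_I^\mu=\sum_{i=1,2}\frac{\eta_i\,p_i^\mu}{p_i\ct k},\qquad
J_F^\mu=\sum_{j=3,4}\frac{\eta_j\,p_j^\mu}{p_j\ct k},
\end{equation}
and to the Higgs boson decay products through an analogous current $J_H$. Each is
conserved, as both resonances are neutral. Writing $k=k^0n$, we define
\begin{equation}
\label{dN}
\dd N=-2e^2\,J_I\ct J_F\,\frac{\dd^3k}{(2\pi)^32k^0}
=\frac{\dd k^0}{k^0}\,\dd\Omega\;w(n).
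\end{equation}
The pattern $w$ is absolutely integrable, since near each lepton it grows only as
the inverse angle. Its integral is the familiar interference exponent,
\begin{equation}
\label{beta}
\beta=\int\dd\Omega\,w=\frac{2\alpha}{\pi}
\ln\frac{(p_1\ct p_3)(p_2\ct p_4)}{(p_1\ct p_4)(p_2\ct p_3)}.
\end{equation}
We need $\beta>-1$, which holds at all angles at which the lepton masses can be
neglected. For the moment we define
\begin{equation}
\label{Phidef}
\Phi(z)=\int\dd\Omega\;w(n)\ln\left[1+zf(n)\right],\qquad
f(n)=\frac{u\ct n}{v\ct n}\in[e^{-Y},e^Y].
\end{equation}
This function is analytic for ${\rm Im}\,z>0$, and will be shown to equal
(\ref{Phi}).

Outside the currents, soft momenta need to be kept only in the resonant
propagators. If the total real and virtual photon momentum $K_F$ leaves the muon
lines, the $Z$ propagator is proportional to
$\int_0^\infty\dd\tau\exp[i(\delta+v\ct K_F+i\Gamma_Z/2)\tau]$. Each attachment to
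$J_F$ then acquires a factor $e^{i\tau v\cdot k}$, which moves the decay vertex to
the point $\tau v$. We call the displaced current $J_F^\tau$. Treating the Higgs
boson in the same way, we get the photon state
\begin{equation}
\label{amp}
M_{\rm hard}\int_0^\infty\!\dd\tau\,\dd\tau_H\,
e^{i(\delta+i\Gamma_Z/2)\tau+i(\delta_H+i\Gamma_H/2)\tau_H}\,
S[J_I+J_F^\tau+J_H^{\tau_H}]\,|0\rangle .
\end{equation}
Here $S[J]=T\exp(-ie\int J\ct A)$, $\delta_H$ is the analogue of $\delta$ for the
Higgs boson decay products, and $M_{\rm hard}$ includes the hard corrections and
spin correlations. The measured quantity is $\omega=\delta_H+u\ct K$, where $K$ is
the momentum operator of the photons.

\medskip
\noindent{\em The Higgs boson decay.}
We square (\ref{amp}), marking the times in the conjugate amplitude with primes,
and take the Fourier transform with the weight $e^{-it\omega}$. The integral over
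$\delta_H$ sets $\tau_H-\tau_H'=t$. It leaves the factor $e^{-\Gamma_H|t|/2}$ and an
average over $\tau_<=\min(\tau_H,\tau_H')$ with the density
$\Gamma_He^{-\Gamma_H\tau_<}$.

For classical currents, $S[J+J_H]=e^{i\Theta}S[J_H]S[J]$, where
$\Theta=-e\int J\ct A_H$ and $A_H$ is the retarded field of $J_H$. Translation
invariance gives
$S[J_H^{\tau_H}]=e^{i\tau_Hu\cdot K}S[J_H^0]\,e^{-i\tau_Hu\cdot K}$, and hence
\begin{equation}
S[J_H^{\tau_H'}]^\dagger\,e^{-it\,u\cdot K}\,S[J_H^{\tau_H}]=e^{-it\,u\cdot K}.
\end{equation}
The decay products thus enter only through $e^{i(\Theta-\Theta')}$.

Let them have momenta $q_l$ and charges $Q_l$, and let $X$ be the position
relative to their vertex. The field $A_H$ vanishes outside the forward light cone
of that vertex, so the electrons do not feel it. Inside the cone,
$A_H^\mu=(e/4\pi)\,\partial^\mu\sum_lQ_l\ln q_l\ct X$. Since $\sum_lQ_l=0$,
integration along the muon lines gives
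\begin{equation}
\Theta=\alpha\sum_{j=3,4}\eta_j\sum_lQ_l\ln\frac{q_l\ct X_j}{q_l\ct p_j},
\end{equation}
where $X_j$ is the first point of line $j$ in the cone. This phase depends on the
times only through $\tau_H/\tau$, with at most logarithmic singularities.

For $\tau_H>e^Y\tau$, the starting point $x=\tau v-\tau_Hu$ of the muons lies in
the backward cone. Then $X_j=x+s_jp_j$ with $s_j\ge|x\ct p_j|/m_\mu^2$, so the
logarithm becomes independent of $l$ as $m_\mu\rightarrow0$ and $\Theta$ vanishes.
Therefore
\begin{equation}
\Gamma_H\int_0^\infty\!\dd\tau_<\,e^{-\Gamma_H\tau_<}
\left|e^{i(\Theta-\Theta')}-1\right|
\le\Gamma_H\int_0^\infty\!\dd\tau_<\left(|\Theta|+|\Theta'|\right)
\le C\alpha\Gamma_H(\tau+\tau'),
\end{equation}
with a constant $C$ that depends on the kinematics but not on $t$. As
$\tau,\tau'\sim1/\Gamma_Z$, dropping the phase makes an error of order
$\alpha\Gamma_H/\Gamma_Z\sim10^{-5}$. The remaining factor $e^{-\Gamma_H|t|/2}$ is
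the Breit--Wigner convolution mentioned above.

\medskip
\noindent{\em The sum over photons.}
Since $u\ct K\ge0$, we can continue $it$ to a real $\nu>0$. The Laplace transform
of $\dd\sigma/\dd\delta\,\dd\omega$ is then the hard cross section times
\begin{equation}
\label{lap}
\frac{\Gamma_Z}{2\pi}\int_0^\infty\!\dd\tau\,\dd\tau'\,
e^{i\delta(\tau-\tau')-\Gamma_Z(\tau+\tau')/2}
\langle0|S[J_I+J_F^{\tau'}]^\dagger e^{-\nu u\cdot K}S[J_I+J_F^\tau]|0\rangle .
\end{equation}
The matrix element is the exponential of a quadratic form in the currents. The
diagonal terms give the averages of $e^{-\nu u\cdot K_I}$ and
$e^{i(\tau-\tau')v\cdot K_F-\nu u\cdot K_F}$ over independent initial and final
state radiation with total momenta $K_I$ and $K_F$. They build up
$\dd\sigma_{\rm fact}$ and replace $\delta$ in (\ref{lap}) by
$\delta_Z=\delta+v\ct K_F$.

The muon lines lie in the future of the electron lines, so
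$S[J_I+J_F^\tau]=S[J_F^\tau]S[J_I]$. The mixed term of the exponent, real plus
virtual, is therefore
\begin{equation}
E=\frac12\int\dd N\left[\left(e^{i\tau v\cdot k}+e^{-i\tau'v\cdot k}\right)
e^{-\nu u\cdot k}-e^{-i\tau v\cdot k}-e^{i\tau'v\cdot k}\right].
\end{equation}
The last two terms can be replaced together by their complex conjugates, because
$\int_0^\infty(\dd k^0/k^0)\sin(\tau v\ct k)=\pi/2$ for every $\tau>0$. The formula
\begin{equation}
\label{frullani}
\int_0^\infty\frac{\dd k^0}{k^0}\left(e^{-ck^0}-e^{-c'k^0}\right)=\ln\frac{c'}{c}
\end{equation}
then gives
\begin{equation}
\label{E}
E=-\tfrac12\Phi(i\nu/\tau)-\tfrac12\Phi(i\nu/\tau')^*.
\end{equation}

The essential point is that $E$ depends on $\nu$ only through its ratios to the
decay times. If the dimuon mass is not measured, the integral over $\delta$ sets
$\tau=\tau'$, and the factorizable Laplace transform is multiplied by
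\begin{equation}
\label{invert}
\Gamma_Z\int_0^\infty\dd\tau\,e^{-\Gamma_Z\tau}\,e^{-{\rm Re}\,\Phi(i\nu/\tau)}
=\nu\int_0^\infty\dd\xi\,e^{-\nu\xi}\,e^{-{\rm Re}\,\Phi(i\Gamma_Z/\xi)},
\end{equation}
where we have substituted $\tau=\nu\xi/\Gamma_Z$. The right hand side is $\nu$
times the Laplace transform of (\ref{G}). The factor $\nu$ is removed on passing
from the spectrum to its integral $\Sigma$, which proves (\ref{master}).

At fixed $\delta_Z$, the Breit--Wigner weight $\Gamma_Z/(2\pi|\kappa|^2)$ is
multiplied by $|\tilde a(\nu)|^2$, where
\begin{equation}
\label{invert2}
\tilde a(\nu)=-i\kappa\int_0^\infty\dd\tau\,e^{i\kappa\tau}\,e^{-\Phi(i\nu/\tau)/2}
=\nu\int_0^\infty\dd\xi\,e^{-\nu\xi}\,a(\xi).
\end{equation}
In the second step we have rotated the contour to the ray $\tau=i\nu\xi/\kappa$.
The sector swept out lies in ${\rm Re}\,\tau>0$, where $\Phi(i\nu/\tau)$ is
analytic. The integrand decays exponentially in it and behaves as
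$\tau^{\beta/2}$ at the origin, so the arcs do not contribute. By the convolution
theorem, $|\tilde a|^2/\nu$ is the Laplace transform of $G(\xi|\delta_Z)$. There
is no boundary term, as the integral in (\ref{G2}) vanishes like $\xi^{1+\beta}$.
This proves (\ref{master2}).

\medskip
\noindent{\em The function $\Phi$.}
The angular integral (\ref{Phidef}) is of the type met in one-loop soft functions
with two lightlike lines, see {\em e.g.} \cite{LMP}. For $z>0$,
Eq.~(\ref{frullani}) gives $\Phi(z)=U(v+zu)-U(v)$ with
$U(x)=-\int\dd N\,e^{-x\cdot k}$. We write
$1/(p_i\ct k)=\int_0^\infty\dd s_i\,e^{-s_ip_i\cdot k}$ and use
\begin{equation}
\int\frac{\dd^3k}{(2\pi)^32k^0}\,e^{-(x+s_ip_i+s_jp_j)\cdot k}=\frac1{4\pi^2h},
\qquad h=(x+s_ip_i+s_jp_j)^2 .
\end{equation}
Put $X_{ij}=2(x\ct p_i)(x\ct p_j)/p_i\ct p_j$ and rescale
$s_i=t_i\,x\ct p_j/p_i\ct p_j$, $s_j=t_j\,x\ct p_i/p_i\ct p_j$. Then
$h=x^2+X_{ij}[(1+t_i)(1+t_j)-1]$, and one integration is elementary. Regulating
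the photon propagator by $h^{-1}\rightarrow h^{-1-\epsilon}$, we find
$U=(\alpha/\pi)\sum\eta_i\eta_jI_{ij}$, where
\begin{align}
I_{ij}&=\int_{x^2}^\infty\frac{\dd h}{h^{1+\epsilon}}
\left[\ln\frac{h}{X_{ij}}+\ln\left(1+\frac{X_{ij}-x^2}{h}\right)\right]\nonumber\\
&=\frac1{\epsilon^2}-\frac{\ln X_{ij}}{\epsilon}+\frac12\ln^2X_{ij}
+\Li\left(1-\frac{x^2}{X_{ij}}\right)+\mathcal{O}(\epsilon).
\end{align}
By charge conservation $\sum\eta_i\eta_j\ln X_{ij}$ does not depend on $x$. The
poles thus cancel in $\Phi$, and (\ref{Phi}) follows.

No cut is crossed in the continuation to ${\rm Im}\,z>0$. Indeed,
$\arg(1+zf)$ lies in $(0,\pi)$ and increases with $f$, and
$e^{-Y}\le f_i,f_j\le e^Y$. Hence $|\arg(x^2/X_{ij})|<\pi$. This completes the
derivation of (\ref{master})--(\ref{Phi}).

\medskip
\noindent{\em Limits of the result.}
Both kernels tend to 1 for $\xi\rightarrow\infty$, in agreement with the known
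cancellation of initial state interference in the total cross section \cite{FKM}
and in the dimuon mass distribution \cite{NF}. At first order, Eq.~(\ref{G}) is
\begin{equation}
\label{first}
G(\xi)=1-\int\dd N\,\frac{\Gamma_Z^2}{\Gamma_Z^2+(v\ct k)^2}\,\theta(u\ct k-\xi)
+\mathcal{O}(\alpha^2),
\end{equation}
which contains the profile function of \cite{DKOS}. For $u=v$,
Eq.~(\ref{Phi}) reduces to $\Phi=\beta\ln(1+z)$, so that
\begin{equation}
\label{uv}
G(\xi)=\left(1+\frac{\Gamma_Z^2}{\xi^2}\right)^{-\beta/2},\qquad
G(\xi|\delta_Z)\;\xrightarrow{\;\xi\rightarrow0\;}\;
\frac{\Gamma(1+\beta/2)^2}{\Gamma(1+\beta)}\left(\frac{\xi}{|\kappa|}\right)^\beta .
\end{equation}
By the duplication formula, the Breit--Wigner average of the second expression is
$(\xi/\Gamma_Z)^\beta$, which matches the first one to all orders.

Equation (\ref{G}) does not mean that the photons are independent, since they
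share one decay time. Independent emission with the spectrum in (\ref{first})
would multiply the small $\xi$ limit by
$e^{-\gamma_E\beta}/\Gamma(1+\beta)=1-\pi^2\beta^2/12+\dots$, and so would be
wrong at $\mathcal{O}(\alpha^2)$.

\medskip
\noindent{\em Fermion pairs.}
If light fermion loops are included, the logarithm of the matrix element in
(\ref{lap}) becomes a sum of connected photon correlators. The odd ones vanish by
Furry's theorem and the four-photon one first contributes at
$\mathcal{O}(\alpha^4)$. The only new effect at $\mathcal{O}(\alpha^2)$ is thus the
continuum in the spectral representation of the photon propagator. Its
interference terms with $J_H$ are odd under $b\leftrightarrow\bar b$ and drop out
of the integral over the Higgs boson decay. For $\tau=\tau'$, a state of mass
$\lambda$ contributes $\int\dd N_\lambda\cos(\tau v\ct k)(e^{-\nu u\cdot k}-1)$ to
$E$, where $\dd N_\lambda$ is the first expression in (\ref{dN}) at
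$k^2=\lambda^2$. Averaging over $\tau$ and inverting the Laplace transform, we
find that
\begin{equation}
\label{pairs}
\Delta G(\xi)=-\frac{\alpha}{3\pi}\int_{4m_e^2}^\infty\frac{\dd\lambda^2}{\lambda^2}
R(\lambda^2)\int\dd N_\lambda\,
\frac{\Gamma_Z^2}{\Gamma_Z^2+(v\ct k)^2}\,\theta(u\ct k-\xi)
\end{equation}
has to be added to (\ref{G}). Here $R$ is the one-photon annihilation cross
section into leptons and hadrons in units of $4\pi\alpha^2/(3\lambda^2)$. With
this term, the leading power non-factorizable correction in (\ref{master}) is
complete through $\mathcal{O}(\alpha^2)$.

\medskip
\noindent{\em Angular averages.}
The lowest order signal is proportional to
\begin{equation}
(1+A)(p_1\ct p_4)(p_2\ct p_3)+(1-A)(p_1\ct p_3)(p_2\ct p_4),\qquad A=A_eA_\mu,
\end{equation}
where $A_f=(g_L^2-g_R^2)/(g_L^2+g_R^2)$. For $e^\mp$ polarizations $P_\mp$, one
replaces $A_e$ by $(A_e+P)/(1+A_eP)$ with $P=(P_+-P_-)/(1-P_+P_-)$.

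Let $V=(p_1+p_2)/\sqrt s$ and $\gamma=V\ct v=\cosh y$. We write
$p_{1,2}\propto V\pm\ell$ and $p_{3,4}\propto v\pm\ell'$, where $\ell$ and $\ell'$
are unit spacelike vectors orthogonal to $V$ and $v$, respectively. Integration
over all angles is the isotropic average $\langle\dots\rangle$ over $\ell$ and
$\ell'$. Using $\langle\ell^\mu\ell^\nu\rangle=(V^\mu V^\nu-g^{\mu\nu})/3$ and its
analogue for $\ell'$, we get the normalized weight
\begin{equation}
B=\frac{9}{4}\,\frac{\gamma^2+(\ell\ct\ell')^2-(\ell\ct v)^2-(\ell'\ct V)^2
+2A\left[(\ell\ct v)(\ell'\ct V)-\gamma\,\ell\ct\ell'\right]}{2+\gamma^2}.
\end{equation}
As $w$ is odd in $\ell'$, only the term proportional to $A$ contributes to
$\langle Bw\rangle$.

For a real photon polarization vector $\varepsilon$, let
$\varepsilon_x=\varepsilon-k\,(\varepsilon\ct x)/(k\ct x)$. In the centre of mass
frame, $\varepsilon\ct J_I=2\varepsilon_V\ct\ell/(k^0\sin^2\vartheta)$, where
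$\vartheta$ is the angle between the photon and the beam. The corresponding
formula for $J_F$ holds in the $Z$ frame, with the opposite sign. It follows that
\begin{equation}
\langle(\varepsilon\ct J_I)\,\ell^\mu\rangle=-\frac{\varepsilon_V^\mu}{V\ct k},\qquad
\langle(\varepsilon\ct J_F)\,\ell'^\mu\rangle=\frac{\varepsilon_v^\mu}{v\ct k}.
\end{equation}
With $r=V\ct k/v\ct k$, we have $\varepsilon_V\ct\varepsilon_v=-1$,
$\varepsilon_v\ct V=-r\,\varepsilon_V\ct v$ and
$\sum_\varepsilon(\varepsilon_V\ct v)^2=2\gamma/r-1-1/r^2$. These relations give
\[
\sum_\varepsilon\left[(\varepsilon_V\ct v)(\varepsilon_v\ct V)
-\gamma\,\varepsilon_V\ct\varepsilon_v\right]=r+\frac1r .
\]
Since $-J_I\ct J_F=\sum_\varepsilon(\varepsilon\ct J_I)(\varepsilon\ct J_F)$, we
obtain
\begin{equation}
\label{wbar}
\langle Bw\rangle=\frac{\bar\beta}{8\pi}
\left[\frac1{(V\ct n)^2}+\frac1{(v\ct n)^2}\right],\qquad
\bar\beta=\langle B\beta\rangle=-\frac{18\,\alpha A}{\pi\,(2+\gamma^2)}.
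\end{equation}
At any energy, the averaged interference is thus the sum of two isotropic
patterns of equal weight, one in the centre of mass frame and one in the $Z$
frame. As $f=(\sqrt s\,r-m_Z)/m_H$, the averaged kernel is, to first order,
\begin{equation}
\label{Gbar}
\langle BG\rangle=1-\frac{\bar\beta}{8\sinh y}\int_{e^{-y}}^{e^y}\dd r
\left(1+\frac1{r^2}\right)
\ln\left[1+\frac{\Gamma_Z^2(\sqrt s\,r-m_Z)^2}{m_H^2\,\xi^2}\right].
\end{equation}

The first order term is suppressed by $A$, but the even orders are not. This can
be seen explicitly for $\Gamma_Z\ll\sqrt s-m_Z-m_H\ll m_Z$, where $u=v=V$. If $c$
is the cosine of the angle between the $e^-$ and the $\mu^-$, then
$B=\frac34(1+c^2+2Ac)$, while (\ref{beta}) and (\ref{uv}) give
$G=[(1+c)/(1-c)]^\chi$ with $\chi=(2\alpha/\pi)\ln(1+\Gamma_Z^2/\xi^2)$. For
$\chi<1$ the average is a sum of Euler beta integrals,
\begin{equation}
\label{Gthr}
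\langle BG\rangle=\frac{\pi\chi}{\sin\pi\chi}
\left(1+\frac32A\chi+\frac12\chi^2\right)
=1+\frac32A\chi+\frac{\pi^2+3}{6}\chi^2+\dots
\end{equation}

\medskip
\noindent{\em Size of the corrections.}
The numbers below are direct evaluations of the closed formulae, without cuts or
detector simulation, for $m_Z=91.19$~GeV, $\Gamma_Z=2.495$~GeV, $m_H=125$~GeV and
$A_e=A_\mu=0.147$. For unpolarized beams, the first and second order terms in
(\ref{Gthr}) are both $4.9\times10^{-4}$ at $\xi=0.5$~GeV, and the second is the
larger one closer to the peak. In this region an $\mathcal{O}(\alpha)$ calculation
gives at most half of the averaged correction.

Suppose next that the spectrum (\ref{master}) is smeared with a Gaussian
$g(\omega)$ of width $\rho$. At first order in $\alpha$ the interference adds
$\int\dd\xi\,G'(\xi)[g(\omega-\xi)-g(\omega)]$ to it. The maximum moves by
$\Delta\omega=\int\dd\xi\,\xi G'(\xi)e^{-\xi^2/2\rho^2}$, that is
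\begin{equation}
\label{shift}
\Delta\omega=\frac{\pi\Gamma_Z}{2}\int\dd\Omega\;wf\,e^{\zeta^2}{\rm erfc}\,\zeta,
\qquad\zeta=\frac{\Gamma_Zf}{\sqrt2\rho}.
\end{equation}
After the average (\ref{wbar}), the limits $\rho\ll\Gamma_Z$ and
$\rho\gg\Gamma_Z$ of this shift are
\begin{equation}
\label{limits}
\Delta\omega_{\rm narrow}=\sqrt{\frac\pi2}\,\bar\beta\rho,\qquad
\Delta\omega_{\rm broad}=\frac{\pi\bar\beta\Gamma_Z}{4m_H}
\left[\sqrt s\left(\gamma+\frac{y}{\sinh y}\right)-2m_Z\right].
\end{equation}
Their values are collected in Table~\ref{tab}. They omit terms of relative order
$\beta_0$ and the even orders discussed above, both of which are contained in
(\ref{master}).

\begin{table}[ht]
\caption{The averaged interference exponent and the first order peak shifts
(\ref{limits}), with $\rho=0.4$~GeV in the narrow case.}
\label{tab}
\begin{center}
\begin{tabular}{c c r r r r}
\hline
$\sqrt s$ & $(P_-,P_+)$ & $A$ & $10^3\bar\beta$ &
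$\Delta\omega_{\rm narrow}$ & $\Delta\omega_{\rm broad}$\\
(GeV) & & & & (MeV) & (MeV)\\
\hline
240 & $(0,0)$       & $0.022$  & $-0.27$ & $-0.14$ & $-1.4$\\
250 & $(-0.8,+0.3)$ & $0.134$  & $-1.62$ & $-0.81$ & $-9.0$\\
250 & $(+0.8,-0.3)$ & $-0.125$ & $1.51$  & $0.76$  & $8.4$\\
\hline
\end{tabular}
\end{center}
\end{table}

The narrow case is the realistic one, and its averaged shifts are below the
projected errors on $m_H$. This is due to a cancellation between hemispheres.
Near threshold and for $A=0$, the mean of $\beta$ over events with a forward
(backward) $\mu^-$ is $\mp(8\alpha/\pi)(\ln2+1/8)=\mp0.015$. For $\rho=0.4$~GeV, the
recoil peaks of these two samples are then about 15~MeV apart.

\section{Summary and outlook}
We have supplemented the factorizable corrections to reaction (\ref{mmbb}) with
the non-factorizable ones in the region of the recoil mass peak. The photonic
part has been summed to all orders, with or without a measurement of the dimuon
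mass, and expressed through the single function (\ref{Phi}). Interference with
the Higgs boson decay has been bounded by $\mathcal{O}(\alpha\Gamma_H/\Gamma_Z)$.
The kernels can be applied to any factorizable prediction, whatever the order of
its hard corrections.

The inversion (\ref{invert}) used only that each photon adds to the observable a
non-negative amount proportional to its energy. Equations (\ref{G}) and
(\ref{Phidef}) therefore give the interference between production and $Z$ decay
for any such observable. A cut on the total photon energy corresponds to
$f=V\ct n/v\ct n$, and recombination of photons with the muons to $f=0$ inside the
recombination cones.

Two contributions remain to be calculated. One is the pair term at fixed dimuon
mass. The other consists of the power corrections in $\Gamma_Z$ and $\omega$,
whose $\mathcal{O}(\alpha)$ part can be taken from a complete off-shell
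calculation such as \cite{GRACE}.

\end{document}
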